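# Model Repair without Data: Recovering a Deep Network and Its Training Set from a Few Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a deep network can be rebuilt exactly from a fragment of itself, with no access to its training data. Consider a hyperbolic tangent network with at least two hidden layers, trained by stochastic gradient descent with arbitrary step sizes, and let $N$ be the number of per-example gradients computed. Suppose that the second hidden layer has at least $N$ neurons. Under a mild condition on the inputs, and for almost every initialization, the initial weights and the trained weights attached to any $4N^3$ neurons of the first hidden layer determine the whole trained network. They also determine every training pair up to sign, and the sequence of mini-batches. The decoder runs in polynomial time in exact arithmetic. When the inputs are known, any $N\times N$ block of the second weight matrix suffices. The weights need not stay near their initial values. The key lemma, derived from the Ax–Schanuel theorem, states that all activations computed during training are algebraically independent.

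## 1 Introduction

In this paper we ask how much of a trained neural network must survive for the rest to be recovered. The question comes from Gao and Lafferty (2020), who introduced model repair. They showed that an over-parameterized linear model with corrupted coefficients can be restored by median regression, using the design but not the responses. They extended the method to networks with one hidden layer, trained on $n$ Gaussian inputs of dimension $d\gg n$, with width $p\gg n^3$ in the neural tangent regime. There the output layer is recovered only approximately, unless it is refitted after training.

Their discussion asks about networks with several layers, about repair without the training inputs, and about damage concentrated in one region of a network. Later theory has focused on the underlying linear regression problem (d'Orsi et al., 2021; Diakonikolas et al., 2025; Compton and Schramm, 2026).

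We address the three questions together. We show that a sufficiently wide deep network holds a redundant record of its own training, and that this record can be read efficiently from any large enough group of neurons in the first hidden layer. Once it has been read, every lost weight can be recomputed, even if the higher layers have been erased. Neither inputs nor responses are needed. The depth, input dimension, responses and step sizes are arbitrary, so the features may change substantially during training.

The result also bears on privacy. Anyone who holds the weights of such a network before and after training can compute the training set. We know of no earlier polynomial-time method that provably does this for a deep network after many gradient steps.

The analysis rests on one identity. The update to the second weight matrix has low rank, and factoring it assigns a short vector of coordinates to each neuron of the first layer. Because $\tanh'=1-\tanh^2$, the change in a neuron's incoming weights is a cubic polynomial in those coordinates. The polynomial is the same for all neurons, and in a suitable basis its coefficients display the training inputs. Interpolation finds the polynomial, and an eigendecomposition finds the basis. The difficulty is to show that these problems are nonsingular with no control over the training trajectory. This is the purpose of our key lemma.

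Section 2 gives the formulation and an overview, and Section 3 proves the key lemma. Sections 4 and 5 treat repair with and without the design. The main proofs are in Section 6, and Section 7 discusses the limits of the results.

## 2 Problem formulation and overview of results

Consider a network with $L\ge2$ hidden layers and a scalar output,
$$
h_0=x\in\mathbb R^d,\qquad z_\ell=W_\ell h_{\ell-1},\qquad h_\ell=\tanh(z_\ell),\qquad f(x)=z_{L+1}.
$$
The first two hidden layers have widths $p$ and $q$. The other widths are arbitrary, and $P$ denotes the total number of weights. The vectors $b_\ell=\partial f/\partial z_\ell$ satisfy
$$
b_{L+1}=1,\qquad b_\ell=(1-h_\ell^2)\odot W_{\ell+1}^Tb_{\ell+1},\tag{2.1}
$$
where the square and the product $\odot$ are entrywise. The residual is $r=y-f(x)$ for the squared error loss. It is $r=y-\tanh f(x)$ for the logistic loss $\log(1+e^{-2yf(x)})$ with $y=\pm1$. In both cases the negative gradient with respect to $W_\ell$ is $r\,b_\ell h_{\ell-1}^T$.

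***Training.*** Training has $T$ steps, each with a nonempty mini-batch. We call one use of one example a *visit*, and number the visits $s=1,\dots,N$ in chronological order.Ying $n$ examples for a single epoch gives $N=n$. Visit $s$ uses the pair $(x_s,y_s)$ at time $t(s)\in\{0,\dots,T-1\}$. Its quantities $z_{\ell,s},h_{\ell,s},b_{\ell,s},r_s$ are computed with the weights $W(t(s))$. We allow any rule of the form
$$
W_\ell(t)=\rho_tW_\ell(0)+\lambda_\ell\sum_{s:\,t(s)<t}\gamma_{t,t(s)}\,r_s\,b_{\ell,s}h_{\ell-1,s}^T,\tag{2.2}
$$
where the coefficients $\rho_t,\lambda_\ell,\gamma_{t,\tau}$ are known and nonzero, and $\rho_0=1$. This includes full-batch and stochastic gradient descent with any positive step sizes, with momentum, and with decoupled weight decay. Normalizing factors such as $p^{-1/2}$ can be absorbed into the weights and the $\lambda_\ell$.

Write $\hat W=W(T)$ and $\Delta_\ell=\hat W_\ell-\rho_TW_\ell(0)$. With $h_s=h_{1,s}$ and $g_s=\lambda_2\gamma_{T,t(s)}r_sb_{2,s}$, we have
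$$
\Delta_2=GH^T,\qquad G=(g_1,\dots,g_N)\in\mathbb R^{q\times N},\quad H=(h_{1,1},\dots,h_{1,N})\in\mathbb R^{p\times N}.\tag{2.3}
$$

As in Gao and Lafferty (2020), the initialization $W(0)$ is available at repair time, for instance through a stored seed. A statement for *almost every initialization* holds outside a Lebesgue null set, which may depend on the data and the coefficients. It therefore holds with probability one when $W(0)$ has a density and is independent of the data.

***Damage.*** Let $J\subset[p]$ and $K\subset[q]$ be the intact neurons of the first two hidden layers, and put $k=q-|K|$. The contaminated network $\Theta$ agrees with $\hat W$ on rows $J$ of the first matrix and on the block $K\times J$ of the second. We call these entries the *fragment*. All other entries of $\Theta$ are arbitrary. The goal is to compute $\tilde W=\hat W$.

***Repair without the data.*** Our main result, Theorem 5.1, recovers the network and the training data from the fragment whenever
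$$
|K|\ge N,\qquad |J|\ge4N^2(N+k).\tag{2.4}
$$
Theorem 5.2 shows that $J$ and $K$ need not be known if the corrupted values have a density. For example, suppose that $k=0$ and that each neuron of the first layer is damaged independently with probability $\varepsilon$. Then widths of order $p\asymp N^3/(1-\varepsilon)$ and $q\asymp N/(1-\varepsilon)$ suffice, so $\varepsilon$ may tend to one.

***Repair with the design.*** If the inputs and their order are known, $|J|=|K|=N$ is enough (Theorem 4.1). After one epoch on high-dimensional Gaussian inputs, a network of any width is also repaired exactly under the entrywise noise of Gao and Lafferty (Theorem 4.2).

***Reconstruction of training data.*** Haim et al. (2022) showed experimentally that training examples can be extracted from trained weights. Loo et al. (2024) proved that a reconstruction objective identifies the training set in the infinite-width kernel limit. The closest algorithmic guarantee that we know is due to Wang et al. (2023), who use a tensor decomposition to recover a batch approximately from a single gradient. Dimitrov et al. (2024) invert a single batch gradient exactly, using its low rank and the sparsity of ReLU units, at a cost exponential in the batch size. We also use low rank and a tensor decomposition. In our setting, however, only the sum of many gradients is observed, and they were taken at unknown weights.

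***Computation.*** Running times count exact arithmetic operations, square roots and evaluations of $\tanh$, together with one $N\times N$ eigendecomposition. Theorem 5.3 treats finite precision in a special case. Unlike median regression, our decoders end by repeating the training computation once, with the information they have recovered.

## 3 Key lemma: Algebraic independence of the activations

Fix the data and the coefficients in (2.2), and let $\omega\in\mathbb R^P$ list the entries of $W(0)$. Every quantity computed in training is a real analytic function of $\omega$. We impose one condition on the design.

**Condition D.** For each $t$, no nontrivial rational linear combination of the inputs used at time $t$ is orthogonal to all inputs used at time $\max(t-1,0)$.

For batches of size one, this says that the inputs are nonzero and that consecutive inputs are not orthogonal. For full-batch training, it says that the inputs are linearly independent over $\mathbb Q$. It holds almost surely, in any dimension $d\ge1$, if the training inputs have a joint density and no batch repeats an example. Indeed, a failure requires one of countably many nonzero polynomials in the inputs to vanish.

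Let $h^{(1)},\dots,h^{(M)}$ be all scalar values of $\tanh$ computed during training, ordered first by time and then by layer. For the logistic loss we include $\tanh f(x_s)$. Let $z^{(1)},\dots,z^{(M)}$ be the corresponding preactivations.

**Lemma 3.1.** *Assume Condition D. For every nonzero real polynomial $Q$ in $P+M$ variables,*
$$
Q\big(\omega,h^{(1)}(\omega),\dots,h^{(M)}(\omega)\big)\ne0\quad\text{for almost every }\omega .
$$

We use the following case of Theorem 3 of Ax (1971). Let $\phi_1,\dots,\phi_m$ be real analytic functions on $\mathbb R^P$, and suppose that no nontrivial rational linear combination of them is constant. Then
$$
\operatorname{trdeg}_{\mathbb R}\mathbb R(\phi,e^{\phi})\ge m+\varrho,
$$
where $\varrho$ is the generic rank of the Jacobian of $\phi=(\phi_1,\dots,\phi_m)$.

Choose $P-\varrho$ coordinates of $\omega$ whose differentials are independent modulo the $d\phi_i$. They are algebraically independent over $\mathbb R(\phi,e^\phi)$, because the differential of an element algebraic over a field lies in the span of the differentials of that field. Thus $\mathbb R(\omega,\phi,e^\phi)$ has transcendence degree at least $m+P$ over $\mathbb R$, which gives
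$$
\operatorname{trdeg}_{\mathbb R(\omega)}\mathbb R(\omega,\phi,e^{\phi})\ge m.\tag{3.1}
$$

*Proof of Lemma 3.1.* Run the training computation formally, replacing each value of $\tanh$ by a new indeterminate $\mathsf h^{(i)}$. The recursions (2.1) and (2.2) then define polynomials $\mathsf W_\ell(t),\mathsf z_{\ell,s},\mathsf b_{\ell,s},\mathsf r_s$ in $(\omega,\mathsf h)$. Substituting $\mathsf h=h(\omega)$ returns the actual quantities. Note that $\mathsf W_\ell(t)$ involves only activations from times before $t$.

Setting $\mathsf h=0$ turns $\mathsf W_\ell(t)$ into $\rho_tW_\ell(0)$ for $\ell\ge2$. For $1\le\ell\le L$, it therefore turns $\mathsf W_{\ell+1}(t(s))^T\mathsf b_{\ell+1,s}$ into a nonzero multiple of $W_{\ell+1}(0)^T\cdots W_{L+1}(0)^T$. Also, $\mathsf r_s$ has degree exactly one in the last activations of visit $s$. Hence
$$
\mathsf r_s\ne0,\qquad \big(\mathsf W_{\ell+1}(t(s))^T\mathsf b_{\ell+1,s}\big)_j\ne0\quad\text{for all }s,\ j\text{ and }1\le\ell\le L.\tag{3.2}
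$$

We claim that no nontrivial rational combination $\sum_{\ell,s}\mu_{\ell,s}^T\mathsf z_{\ell,s}$ is constant. Suppose otherwise, and let $t$ be the latest time with a nonzero coefficient.

Let $t(s)=t$ and $\ell\ge2$. Among the preactivations up to time $t$, the indeterminates $\mathsf h_{\ell-1,s}$ occur only in $\mathsf z_{\ell,s}=\mathsf W_\ell(t)\mathsf h_{\ell-1,s}$. Thus $\mu_{\ell,s}^T\mathsf W_\ell(t)=0$, and setting $\mathsf h=0$ gives $\mu_{\ell,s}=0$. The terms of time $t$ therefore sum to
$$
\sum_{j=1}^p\mathsf W_1(t)_{j,\cdot}\,\xi_j,\qquad \xi_j=\sum_{s:\,t(s)=t}(\mu_{1,s})_j\,x_s .
$$
If $t=0$, this is constant only if every $\xi_j$ vanishes, contrary to Condition D.

If $t\ge1$, take any $j$ and any visit $s'$ with $t(s')=t-1$. Differentiate the relation twice with respect to $(\mathsf h_{1,s'})_j$. Preactivations before time $t$ are at most linear in this variable. In $\mathsf W_1(t)$ it occurs only through the factor $1-(\mathsf h_{1,s'})_j^2$ of $(\mathsf b_{1,s'})_j$. Here we use $L\ge2$, which ensures that $\mathsf r_{s'}$ does not involve it. We obtain
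$$
-2\lambda_1\gamma_{t,t-1}\,\mathsf r_{s'}\,\big(\mathsf W_2(t-1)^T\mathsf b_{2,s'}\big)_j\;x_{s'}^T\xi_j=0 .
$$
By (3.2), $x_{s'}^T\xi_j=0$ for all such $s'$ and $j$. This again contradicts Condition D, and the claim follows.

We now show by induction on $m$ that $h^{(1)},\dots,h^{(m)}$ are algebraically independent over $\mathbb R(\omega)$. Suppose that this holds for $m-1$. Then substitution is injective on $\mathbb R[\omega,\mathsf h^{(1)},\dots,\mathsf h^{(m-1)}]$, a ring that contains $\mathsf z^{(1)},\dots,\mathsf z^{(m)}$. By the claim, (3.1) applies to $\phi_i=2z^{(i)}$ for $i\le m$. Since $e^{2z}=(1+\tanh z)/(1-\tanh z)$, the field in (3.1) equals $\mathbb R(\omega,h^{(1)},\dots,h^{(m)})$. Its $m$ generators must therefore be algebraically independent.

It follows that $Q(\omega,h(\omega))$ is a real analytic function that is not identically zero. Its zero set has Lebesgue measure zero. ∎

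To show that a determinant arising in training is almost surely nonzero, we may now choose the activations freely. We collect the consequences that will be needed.

Let $\mathcal P_k$ be the space of polynomials in $(u,v)\in\mathbb R^N\times\mathbb R^{N+k}$ spanned by the monomials $u_a$, $v_c$, $u_au_bu_c$ and $u_au_bv_c$. It is invariant under separate invertible linear changes of $u$ and $v$, and
$$
\dim\mathcal P_k=N+\binom{N+2}{3}+(N+k)\left(1+\binom{N+1}{2}\right)\le4N^2(N+k).
$$
Write $G_K$ and $H_J$ for row submatrices. Let $a^j\in\mathbb R^N$ be the $j$th row of $H$, and set
$$
c^j=\big(G_K^TW_2(0)_{K,j},\;W_2(0)_{K^c,j}\big)\in\mathbb R^{N+k}.
$$

**Corollary 3.1.** *Assume Condition D. For almost every initialization, the following statements hold.*

1. *No coordinate of any $b_{1,s}$ or $b_{2,s}$ is zero.*
2. *All $N\times N$ minors of $G$ and of $H$ are nonzero, and $g_{s'}^Tg_s\ne0$ for $s'<s$.*
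3. *For every $K$ with $|K|\ge N$ and every $J$ with $|J|\ge\dim\mathcal P_k$, no nonzero element of $\mathcal P_k$ vanishes at all the points $(a^j,c^j)$, $j\in J$.*

*Proof.* In the third statement we may take $|J|=\dim\mathcal P_k$. The statements then concern finitely many polynomials in $(\omega,h)$. By Lemma 3.1, it suffices to show that their formal versions are nonzero. The first statement follows from (3.2). The entries of $\mathsf H$ are distinct indeterminates, so its minors are nonzero.

Let $\mathcal K_s$ be the field of rational functions in all variables other than $\mathsf h_{2,s}$. For $s'<s$ we have $\mathsf g_{s'}\in\mathcal K_s^q$. By (2.1) and (3.2),
$$
(\mathsf g_s)_i=\mathsf r_s\,\big(1-(\mathsf h_{2,s})_i^2\big)\,\beta_i,\qquad 0\ne\beta_i\in\mathcal K_s .
$$
The polynomials $1-(\mathsf h_{2,s})_i^2$ are linearly independent over $\mathcal K_s$. Hence $\mu^T\mathsf g_s\ne0$ for every nonzero $\mu\in\mathcal K_s^q$. The choice $\mu=\mathsf g_{s'}$ settles the inner products. Given a set of $N$ rows, choose instead $\mu\ne0$ supported on those rows and orthogonal to $\mathsf g_1,\dots,\mathsf g_{s-1}$. This shows that on those rows no column of $\mathsf G$ is a combination of the earlier ones, which proves the second statement.

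Finally, induction on time shows that $\mathsf G$ involves only $W_\ell(0)$ for $\ell\ge3$ and $\mathsf h_{\ell,s}$ for $\ell\ge2$. Give these variables real values for which $\mathsf G_K$ has rank $N$. The variables $\mathsf H$ and $W_2(0)$ remain free, so the points $(a^j,c^j)$ can be placed anywhere. An $m$-dimensional space of functions always has $m$ points at which evaluation is injective. The evaluation determinant is therefore a nonzero polynomial. ∎

We close this section by noting that analytic properties of $\tanh$ were used by Fefferman (1994) to identify a network from the function it computes. Lemma 3.1 concerns a different map, the one from the initialization to the history of training.

## 4 Repair when the design is known

Suppose that the inputs $x_s$ and the times $t(s)$ are available. If $W(t)$ is known, a forward and a backward pass give $h_{\ell,s}$ and $b_{\ell,s}$ for each visit at time $t$. Only the scalars $r_s$ are then missing from (2.2). Any way of computing them lets us *replay* the training from $W(0)$ to $\hat W$.

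**Theorem 4.1.** *Assume Condition D. For almost every initialization, the design and any $N\times N$ block of $\hat W_2$ determine $\hat W$ and all responses in polynomial time.*

*Proof.* Let the block be $K\times J$. By (2.3) and Corollary 3.1, the matrix $D=(\Delta_2)_{K,J}=G_KH_J^T$ is invertible, and $H_J^TD^{-1}G_K=I_N$. The $s$th diagonal entry of this identity gives
$$
r_s=\Big(\lambda_2\gamma_{T,t(s)}\,(h_{1,s})_J^T\,D^{-1}\,(b_{2,s})_K\Big)^{-1}.
$$
The right side is computable from $W(t(s))$ and $x_s$, so the training can be replayed. Each $r_s$ also yields $y_s$. ∎

The displayed formula is an instance of Wedderburn's rank-one reduction; see Chu et al. (1995). Replay can also be combined with median regression, which gives a result for entrywise noise.

**Theorem 4.2.** *Suppose that $n$ independent $N(0,I_d)$ inputs are each visited once, and that $W(0)$ has a density and is independent of the data. Let every weight receive independent additive noise with distribution $(1-\varepsilon)\delta_0+\varepsilon Q_j$, independent of the design, where the $Q_j$ are arbitrary. If*
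$$
\frac{\sqrt{(n/d)\log(ed/n)}}{1-\varepsilon}
$$
*is sufficiently small, then with high probability $\hat W$ is recovered exactly from the design in polynomial time, whatever the widths.*

*Proof.* Let $X\in\mathbb R^{n\times d}$ be the design. The first row of $\Delta_1$ is $(X^Tu^*)^T$, where
$$
u^*_s=\lambda_1\gamma_{T,t(s)}\,r_s\,(b_{1,s})_1 .
$$
Let $\zeta$ be the noise in this row. Theorem 3.1 and Lemma 4.1 of Gao and Lafferty (2020) state that, under the displayed condition, $u=0$ is the unique minimizer of $\|\zeta-X^Tu\|_1$ with high probability. By translation, median regression then returns $u^*$. Condition D holds almost surely, so $(b_{1,s})_1\ne0$ by Corollary 3.1. We can therefore solve for $r_s$ at each step of the replay. ∎

## 5 Repair without the data

We now suppose that nothing about the training examples is available. The repair procedure is as follows.

---

**Algorithm 1: Model repair from a fragment**

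*Input:* The initialization $W(0)$, the coefficients in (2.2), the sets $J,K$, and the fragment.

1. *Factor.* Let $N$ be the rank of $(\Delta_2)_{K,J}$, and let $E$ consist of its first $N$ columns. Keep only the first $\dim\mathcal P_k$ elements of $J$. For $j\in J$, define $u^j$ and $v^j$ by
$$
(\Delta_2)_{K,j}=Eu^j,\qquad v^j=\big(E^TW_2(0)_{K,j},\;W_2(0)_{K^c,j}\big).
$$

2. *Interpolate.* Find $F\in\mathcal P_k^d$ with $F(u^j,v^j)=(\lambda_2/\lambda_1)(\Delta_1)_{j,\cdot}^T$ for all $j\in J$. Obtain $F_0$ by setting the last $k$ coordinates of $v$ to zero.

3. *Diagonalize.* Draw $\xi\sim N(0,I_d)$ and $w\sim N(0,I_N)$. Let the columns of $R$ be unit eigenvectors of the matrix
$$
S_{ab}=\frac{\partial^2(\xi^TF_0)}{\partial v_a\,\partial u_b}(w,0).
$$

4. *Read the coefficients.* Put $F_1(u,v)=F_0(Ru,R^{-T}v)$. Rescale each column $R_s$ so that the coefficients of $v_s$ and $u_s^2v_s$ in $F_1$ sum to zero. For $s'\ne s$, declare $s'$ earlier than $s$ if the coefficient of $u_s^2u_{s'}$ is nonzero. This assigns times $\tilde t(s)$. Let $\tilde x_s$ be the coefficient of $v_s$ divided by $\rho_{\tilde t(s)}$.

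5. *Replay.* Run (2.2) on the inputs $\tilde x_s$, finding each residual from
$$
ER_s=\lambda_2\gamma_{T,\tilde t(s)}\,\tilde r_s\,(b_{2,s})_K .
$$

*Output:* The final weights $\tilde W$, the inputs $\tilde x_s$, and the responses $\tilde y_s$ determined by the residuals.

---

**Theorem 5.1.** *Assume Condition D. For almost every initialization, the following holds simultaneously for all $J$ and $K$ satisfying (2.4). With probability one over $(\xi,w)$, Algorithm 1 returns*
$$
\tilde W=\hat W .
$$
*Moreover, after relabeling the visits, $\tilde t(s)=t(s)$ and $(\tilde x_s,\tilde y_s)=\pm(x_s,y_s)$ for every $s$. The running time is polynomial in $P$ and $N$.*

**Remark 5.1.** The signs cannot be recovered, since $(x,y)$ and $(-x,-y)$ have the same gradient. A known nonzero constant coordinate of the inputs, such as the one that supplies a bias, removes the ambiguity.

**Remark 5.2.** The fragment must grow with the sample size. Take one epoch, the squared error loss, data with a joint density, and a network with $p\ge4n^3$ and $n\le q\le d$. The fragment is an analytic function of $n(d+1)$ data coordinates and has at most $2d|J|$ entries. If $|J|\le n/2$, its level sets are almost everywhere manifolds of positive dimension. By Theorem 5.1, the full network determines the data up to finitely many choices. Any decoder therefore succeeds with probability zero, by the rank theorem and Fubini's theorem.

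Next we suppose that the damaged neurons are unknown. Let $\varepsilon_1=1-|J|/p$ and $\varepsilon_2=k/q$ be the damaged fractions of the first two layers. The sets $J$ and $K$ may depend on the trained network.

**Theorem 5.2.** *Assume Condition D, and fix an initialization for which Corollary 3.1 holds. Suppose that, given $J$ and $K$, the entries of $\Theta_2$ outside $K\times J$ have a joint density. If*
$$
|J|>N+k,\qquad \varepsilon_1+\varepsilon_2+\frac Nq<1,
$$
*then with probability one $J$ and $K$ can be computed in polynomial time. Consequently the network is repaired exactly from the design. It is repaired exactly without any data if $|J|\ge4N^2(N+k)$.*

In the example of Section 2, a Chernoff bound gives $|J|\ge(1-\varepsilon)p/2$ with probability at least $1-e^{-(1-\varepsilon)p/8}$. It then suffices that $p\ge8N^3/(1-\varepsilon)$ and $q>2N/(1-\varepsilon)$.

Our last result shows that, for two hidden layers and one pass over linearly independent inputs, polynomially many bits of each weight are enough.

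**Theorem 5.3.** *Assume Condition D, $L=2$, the squared error loss, and that $x_1,\dots,x_N$ are linearly independent. Let the initial weights be independent centered Gaussians. Suppose that their positive variances, the data and the coefficients in (2.2) are rationals of at most $B$ bits, where $B\ge P+N$. Fix $J,K$ satisfying (2.4), with $p\ge4N^2(N+k)+N$.*

*There is an absolute polynomial $\pi$ such that the following holds with probability at least $1-2^{-B}$. If all weights and preactivations stay in $[-B,B]$ during training, then for every $b\ge1$, knowledge of the fragment to within $2^{-b-\pi(B)}$ yields the output of Algorithm 1 to within $2^{-b}$. Here the rank and zero tests are carried out by thresholding.*

## 6 Proofs of Theorems 5.1, 5.2 and 5.3

*Proof of Theorem 5.1.* Fix an initialization for which Corollary 3.1 holds. We follow the steps of the algorithm.

**Step 1.** The matrix $(\Delta_2)_{K,J}=G_KH_J^T$ has rank $N$, and $E=G_KH_{J_0}^T$, where $J_0$ consists of the first $N$ elements of $J$. Put $A=H_{J_0}^{-T}$, so that $G_K=EA$. Let $A_s$ be the columns of $A$, and let $\alpha_s^T$ be the rows of $A^{-1}$. Then $u^j=Aa^j$. Splitting $v=(v',v'')\in\mathbb R^N\times\mathbb R^k$, we have
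$$
H_{js}=\alpha_s^Tu^j,\qquad g_s^TW_2(0)_{\cdot,j}=A_s^T(v^j)'+(g_s)_{K^c}^T(v^j)''.\tag{6.1}
$$

**Step 2.** By (2.1) and (2.2),
$$
\frac{\lambda_2}{\lambda_1}(\Delta_1)_{j,\cdot}^T=\sum_s(1-H_{js}^2)\,\big(W_2(t(s))^Tg_s\big)_j\,x_s .
$$
Applying (2.2) to the second layer gives
$$
\big(W_2(t(s))^Tg_s\big)_j=\rho_{t(s)}\,g_s^TW_2(0)_{\cdot,j}+\sum_{s'}\kappa_{ss'}H_{js'},
$$
where $\kappa_{ss'}=(\gamma_{t(s),t(s')}/\gamma_{T,t(s')})\,g_{s'}^Tg_s$ if $t(s')<t(s)$, and $\kappa_{ss'}=0$ otherwise. By Corollary 3.1,
$$
\kappa_{ss'}\ne0\iff t(s')<t(s).\tag{6.2}
$$
In view of (6.1), the interpolation problem is solved by
$$
F(u,v)=\sum_s\big(1-(\alpha_s^Tu)^2\big)\Big[\rho_{t(s)}\big(A_s^Tv'+(g_s)_{K^c}^Tv''\big)+\sum_{s'}\kappa_{ss'}\,\alpha_{s'}^Tu\Big]x_s .\tag{6.3}
$$
The coordinates of this map lie in $\mathcal P_k$. The points $(u^j,v^j)$ are obtained from $(a^j,c^j)$ by separate invertible linear maps on the two factors. The third statement of Corollary 3.1 therefore shows that the solution is unique.

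**Step 3.** Differentiating (6.3) gives
$$
S=\sum_s\theta_sA_s\alpha_s^T=A\operatorname{diag}(\theta)A^{-1},\qquad \theta_s=-2\rho_{t(s)}(\xi^Tx_s)(\alpha_s^Tw).
$$
Condition D implies that $x_s\ne0$, and the $\alpha_s$ are linearly independent. Hence the $\theta_s$ are distinct with probability one. After relabeling, $R_s=\sigma_sA_s$ for nonzero scalars $\sigma_s$. This step is a version of Jennrich's method for tensor decomposition (Leurgans et al., 1993).

**Step 4.** Substituting into (6.3), we obtain
$$
F_1(u,v)=\sum_s(1-\sigma_s^2u_s^2)\Big[\frac{\rho_{t(s)}}{\sigma_s}v_s+\sum_{s'}\kappa_{ss'}\sigma_{s'}u_{s'}\Big]x_s .
$$
The coefficients of $v_s$ and $u_s^2v_s$ are $\rho_{t(s)}x_s/\sigma_s$ and $-\sigma_s\rho_{t(s)}x_s$. The ratio of their norms determines $\sigma_s^2$, and after rescaling we have $\sigma_s=\pm1$.

For $s'\ne s$, the coefficient of $u_s^2u_{s'}$ is then $-\kappa_{ss'}\sigma_{s'}x_s$. By (6.2), it is nonzero exactly when $t(s')<t(s)$. Since no batch is empty, these comparisons determine every $t(s)$. It follows that $\tilde x_s=\sigma_sx_s$ and $ER_s=\sigma_s(g_s)_K$.

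**Step 5.** Suppose that the gradients of all visits before time $t$ have been recovered, so that $W(t)$ is known. Let $t(s)=t$. Since $\tanh$ is odd, the forward pass at $\sigma_sx_s$ gives $\sigma_sh_{\ell,s}$ and $\sigma_sf(x_s)$. By (2.1), the backward pass gives the true vectors $b_{\ell,s}$.

As $(b_{2,s})_K\ne0$, the equation for the residual has the unique solution $\tilde r_s=\sigma_sr_s$. Therefore $\tilde y_s=\sigma_sy_s$, and
$$
\tilde r_s\,b_{\ell,s}(\sigma_sh_{\ell-1,s})^T=r_s\,b_{\ell,s}h_{\ell-1,s}^T .
$$
Induction on $t$ gives $\tilde W=\hat W$. Every linear system in the algorithm has size polynomial in $P$ and $N$, which proves the claim about the running time. ∎

*Proof of Theorem 5.2.* We adapt the subspace recovery argument of Hardt and Moitra (2013). Put $\nu=N+k$ and $D=\Theta_2-\rho_TW_2(0)$. The second assumption says that $|J|/p>\nu/q$. In particular, $\nu<q$ and $|K|>N$. Call the columns of $D$ indexed by $J$ intact. They lie in the $\nu$-dimensional space
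$$
\mathcal S=\{v\in\mathbb R^q:\ v_K\in\operatorname{range}(G_K)\}.
$$

Almost surely, any set of at most $q$ columns that contains at most $\nu$ intact ones is linearly independent. To see this, write an intact column as $(G_Ka^j,\zeta^j)$, where $\zeta^j\in\mathbb R^k$ is its corrupted part. For $\nu$ intact columns, the determinant of the vectors $(a^j,\zeta^j)$ is a nonzero polynomial in the $\zeta^j$, since the $a^j$ span $\mathbb R^N$. Thus any $\nu$ intact columns almost surely form a basis of $\mathcal S$. Every other column has a conditional density in $\mathbb R^q$, so it almost surely avoids the span of fewer than $q$ other columns.

Consider the $p$ cyclic windows of $\min(p,q)$ consecutive columns. On average a window contains $\min(p,q)|J|/p>\nu$ intact columns, so some window is linearly dependent. By the preceding paragraph, any dependent window contains more than $\nu$ intact columns, and its other columns are independent modulo $\mathcal S$. A nontrivial linear relation in that window thus involves only intact columns, and more than $\nu$ of them. These columns span $\mathcal S$.

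Having computed $\mathcal S$, we find $J$ as the set of columns that belong to it. The $i$th coordinate vector belongs to $\mathcal S$ when $i\notin K$. It does not when $i\in K$, because $G_{K\setminus\{i\}}$ has rank $N$. This identifies $K$. The remaining assertions follow from the proofs of Theorems 4.1 and 5.1. ∎

*Proof of Theorem 5.3.* Call a number *moderate* if it is at most $2^{\mathrm{poly}(B)}$. We work on the event that the weights and preactivations lie in $[-B,B]$. After Step 1 we have $|J|=\dim\mathcal P_k$, so we may fix a set $I\subset[p]\setminus J$ of size $N$.

Consider the following quantities: $\det H_I$, $\det H_{J_0}$, one $N\times N$ minor of $G_K$, the products $g_{s'}^Tg_s$, the coordinates of the $b_{2,s}$, and the evaluation determinant in Corollary 3.1. By the proof of that corollary, each is a nonzero polynomial $Q$ in
$$
Y=\big((h_{1,s})_s,\ (h_{2,s})_s,\ W_2(0)_{\cdot,I^c},\ W_3(0)\big).
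$$
We first show that their reciprocals are moderate with the required probability.

Since $L=2$, the recursion for $\mathsf W_3(t)$ is affine in the earlier output weights, and $\mathsf W_3(t)$ has degree at most $2t+1$. Each $Q$ therefore has degree at most some $D\le\mathrm{poly}(B)$, and its coefficients are rationals with a moderate common denominator. It is nonzero at some point with coordinates in $\{0,1/D,\dots,1\}$. Hence $1/\sup_V|Q|$ is moderate, where $V=[-B,B]^m$ and $m$ is the number of variables. The inequality of Brudnyi and Ganzburg (1973), valid for any convex body $V\subset\mathbb R^m$, states that
$$
\operatorname{vol}\{Y\in V:|Q(Y)|\le\delta\sup\nolimits_V|Q|\}\le4m\,\delta^{1/D}\operatorname{vol}(V).\tag{6.4}
$$

It remains to bound the density of $Y$. The vectors $W_1(0)x_s$ have a moderate joint density, since the inputs are rational and linearly independent. Given $W_2(0)$ and $W_3(0)$, the preactivation $z_{1,s}$ equals $\rho_{t(s)}W_1(0)x_s$ plus a function of the first-layer preactivations at earlier times. This change of variables is triangular, with constant Jacobian. Passing from $z$ to $\tanh z$ multiplies the density by at most $e^{2B}$ per coordinate. Thus $(H,W_2(0),W_3(0))$ has a moderate density on our event. By (6.4), $1/|\det H_I|$ is moderate except with probability $2^{-B-2}$.

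Now fix $H$, $W_2(0)_{\cdot,I^c}$ and $W_3(0)$. The map $W_2(0)_{\cdot,I}\mapsto W_2(0)H$ is affine, with determinant $(\det H_I)^q$. The map from $W_2(0)H$ to $(z_{2,s})_s$ is again triangular. Hence $Y$ has a moderate density on the event retained so far. By (6.4) and a union bound, all the reciprocals are moderate except with further probability $2^{-B-2}$.

On this event, $A$, $A^{-1}$, the pseudoinverse of $E$ and the inverse of the interpolation matrix all have moderate norms. Given $\xi$, each difference $\theta_s-\theta_{s'}$ is a centered Gaussian with standard deviation at least $2|\rho_{t(s)}\xi^Tx_s|/\|A\|$. The reciprocals of the eigenvalue gaps are therefore moderate except with probability $2^{-B-2}$. The $N$th singular value in Step 1 and the nonzero coefficients tested in Step 4 also have moderate reciprocals.

Consequently, thresholding decides all tests correctly once the input error is below $2^{-\mathrm{poly}(B)}$. Each linear solve, the eigendecomposition, the rescaling and each step of the replay amplifies a sufficiently small error by a moderate factor. There are polynomially many such operations, so the total amplification is moderate. ∎

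## 7 Discussion

In this paper we showed that a wide deep network encodes its design as well as its responses, and that both can be decoded from a fragment of the weights. Depth is what makes the method work: the update to a matrix between two hidden layers keeps a separate direction for every visit. Several limitations point to further work.

The required width depends on the number $N$ of visits, whereas the results of Gao and Lafferty (2020) allow arbitrarily long training in the kernel regime. When $N$ exceeds the width, the factorization (2.3) no longer isolates the visits. Even for one epoch, there is a gap between the $4n^3$ neurons that we use and the $n/2$ that Remark 5.2 shows to be necessary.

Our general results concern damage to whole neurons. For entrywise noise we have treated only one epoch with a known design. By Theorem 4.1, any method that recovers the low-rank matrix $\Delta_2$ extends this to several epochs. Principal component pursuit does so under incoherence and random error signs (Ganesh et al., 2010), but we have not verified incoherence for trained networks.

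Outside the setting of Theorem 5.3 we have no bound on the conditioning of the decoder, and we make no claim about weights stored at ordinary machine precision. Finally, the cubic identity relies on the differential equation satisfied by $\tanh$, and (2.2) excludes coordinatewise adaptive methods such as Adam. It would be valuable, for both repair and privacy, to know which other activations and optimizers leave an equally readable record of the data.
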